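\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title[Derived isogenies of supersingular abelian varieties]
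{Euler forms and derived isogenies of supersingular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Li and Lu proved that the supersingular abelian varieties of a given
dimension at least two form exactly one derived isogeny class. We give a short
proof from classical facts, valid in every positive characteristic.
Supersingularity is read off from the rank of the Euler form, which a Brauer
twist does not change. This removes the need for the existence theorem for
Fourier--Mukai kernels and for the twisted Rouquier theorem. Meyer's theorem
on quadratic forms replaces the uniqueness of superspecial abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By work of Orlov and Polishchuk \cite{Orl02,Pol96}, the derived category of an
abelian variety $X$ is governed by the symplectic abelian variety
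$X\times\widehat X$. Twisting by Brauer classes gives a coarser relation than
derived equivalence. Huybrechts studied it for K3 surfaces \cite{Huy19}, and
Li and Zou carried it over to abelian varieties \cite{LZ}.

\begin{definition}
\emph{Derived isogeny} is the smallest equivalence relation $\sim$ on abelian
varieties over a field $k$ such that $X\sim Y$ whenever there is a $k$-linear
exact equivalence
\[
D^b(X,\alpha)\simeq D^b(Y,\beta)
\]
for some $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$.
\end{definition}

From now on $k$ is algebraically closed of characteristic $p>0$. For $p>3$, Li
and Zou used twistor lines to show that the supersingular abelian surfaces form
one derived isogeny class \cite[Theorem~1.4.1]{LZ}. Answering a question of
Li, Lu and Tang, the recent paper of Jiang, Li and Lu treats all dimensions and
all $p$. Our purpose is to simplify the proof of its main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{JLL}}]\label{thm:main}
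\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item An abelian variety over $k$ of dimension $g\geq1$ is supersingular
exactly when its derived isogeny class has a superspecial member.
\item For each $g\geq2$, all $g$-dimensional supersingular abelian varieties
over $k$ are derived isogenous to one another.
\end{enumerate}
\end{theorem}

The argument in \cite{JLL} splits off one elliptic curve at a time, and we keep
that idea. The rest of that argument consists of appeals to four theorems. We
assume none of them.

\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=4pt]
\item To see that derived isogeny preserves supersingularity, \cite{JLL} uses
the theorem of Canonaco and Stellari that twisted equivalences have kernels
\cite{CS07}, followed by Olander's theorem that twisted Fourier--Mukai partners
are isogenous \cite[Corollary~3.4]{Ola26}. The latter depends on Olsson's
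twisted Rouquier theorem and on the Bragg--Olsson representability theorem for
flat cohomology. We compute a single integer instead: for $g\geq2$,
\[
X\text{ is supersingular}
\quad\Longleftrightarrow\quad
\text{the Euler form of $D^b(X,\alpha)$ has rank }2^{2g-1}.
\]
This is the main simplification. It needs no kernel, and it treats Brauer
classes of order divisible by $p$ like any others.

\item To split off an elliptic curve, \cite{JLL} uses Bhatt's transform for
torsors under abelian schemes \cite[Appendix]{KL08}. Only torsors under a
constant elliptic curve occur. We verify this case directly from Abel's theorem
and one exact sequence.

\item To compare products of supersingular elliptic curves, \cite{JLL} uses
Deligne's theorem that all such products of dimension $g\geq2$ are isomorphic
\cite[Section~6]{Ogu79}, which rests on strong approximation. A derived isogeny
is enough here. We obtain one from (b) and a zero of an indefinite quadratic
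form in eight variables.
\end{enumerate}

We do not recover the full statements of these four theorems, and we do not
consider the results of \cite{JLL} on untwisted equivalences.

\subsection*{History and AI disclosure}
Several ingredients have earlier sources. That rational $K$-theory ignores
Brauer twists is known \cite{HH,TV}, as is the link between supersingularity
and algebraicity of cohomology; see \cite[Section~2]{FL}.
Proposition~\ref{prop:split} is a case of Bhatt's theorem. Its proof below is
the usual gluing of Poincar\'e bundles, as in \cite{Cal02}, followed by Mukai's
convolution argument \cite{Muk81}. The diagonal quotient in
Lemma~\ref{lem:exchange} comes from Shnidman \cite[Section~2]{Shn}, in a proof
that he credits to Rosen. Shnidman also compares supersingular curves, in a
Grothendieck group, through isogenies of equal degree \cite[Section~6]{Shn}.
Our contribution is to use these tools for steps (a) and (c). This note was
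written by an AI model.

\section{Preliminaries and notation}\label{sec:preliminaries}

\subsection{}\label{ss:twisted}
Let $X$ be an abelian variety over $k$. Since $X$ is smooth, the group
$\Br(X)=H^2_{\text{\'et}}(X,\mathbb G_m)$ is torsion, and every object of the
bounded derived category $D^b(X,\alpha)$ of $\alpha$-twisted coherent sheaves
is perfect. Tensor products and duals are derived. For the basic formalism of
twisted sheaves see \cite{Cal02} and \cite[Section~3.1]{Lie08}.

There is always an $\alpha$-twisted coherent sheaf of positive rank. Indeed,
push forward a twisted line bundle from a nonempty affine \'etale chart on
which $\alpha$ vanishes. The result is generically nonzero and quasi-coherent,
and it is the union of its coherent subsheaves.

\subsection{}\label{ss:crys}
Let $g=\dim X\geq1$, and put $H^*(X)=H^*_{\mathrm{cris}}(X/W(k))[1/p]$. This is
a Weil cohomology, and $H^*(X)=\bigwedge^*H^1(X)$ with $\dim H^1(X)=2g$. So the
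even part $H^{\ev}(X)$ has dimension $2^{2g-1}$ and is generated as an algebra
by $H^2(X)$. Frobenius multiplies the class of a divisor by $p$.

\subsection{}\label{ss:ss}
One calls $X$ \emph{supersingular} if every slope of $H^1(X)$ is $1/2$, and
\emph{superspecial} if it is a product of supersingular elliptic curves. An
elliptic curve $E$ is supersingular if and only if $E(k)[p]=0$. We use the
following classical facts.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A supersingular $X$ is isogenous to a power of a supersingular elliptic
curve \cite[Theorem~4.2]{Oor74}.
\item If $A$ and $A'$ are supersingular elliptic curves, then $\Hom(A,A')$ is
free of rank four, and the degree is a positive definite quadratic form on it
(Deuring; see \cite[Chapter~42]{Voi21}).
\item A nondegenerate indefinite quadratic form over $\QQ$ of rank at least
five has a nontrivial zero (Meyer; see \cite[Chapter~IV, \S3.2]{Ser73}).
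\end{enumerate}

\subsection{}\label{ss:poincare}
Let $E$ be an elliptic curve with origin $o$. The Poincar\'e bundle
\[
\cP=\cO_{E\times E}(\Delta-E\times o-o\times E)
\]
is symmetric in the two factors. Fix a trivialization of it along $E\times o$.
For a morphism $a\colon T\to E$, put $\cP(a)=(a\times\mathrm{id})^*\cP$, a line
bundle on $T\times E$. Abel's theorem \cite[Theorem~2.1.2]{KM85} gives a unique
isomorphism
\begin{equation}\label{eq:abel}
\cP(a)\otimes\cP(a')\cong\cP(a+a')
\end{equation}
respecting the trivializations along $T\times o$. By uniqueness, these
isomorphisms are associative and commute with pullback. We also have
\begin{equation}\label{eq:point}
\mathbf R\pr_{1*}\cP\cong k(o)[-1].
\end{equation}
To see this, apply $\mathbf R\pr_{1*}$ to
\[
0\longrightarrow\cO(\Delta-E\times o)\longrightarrow\cO(\Delta)
\longrightarrow\cO(\Delta)|_{E\times o}\longrightarrow0.
\]
The middle term has degree one on the fibres, so its direct image is $\cO_E$,
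generated by the canonical section. The second map thus becomes the inclusion
$\cO_E\to\cO_E(o)$, with cokernel $k(o)$. Tensoring with $\cO_E(-o)$ gives
\eqref{eq:point}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}
We first recover supersingularity from a twisted derived category.

\begin{proposition}\label{prop:invariant}
Let $X$ be an abelian variety of dimension $g\geq1$, and let
$\alpha\in\Br(X)$. The $k$-linear triangulated category $D^b(X,\alpha)$
determines $g$, and it determines whether $X$ is supersingular.
\end{proposition}

\begin{proof}
Let $F$ be any nonzero object. Serre duality for the untwisted complex
$F^\vee\otimes F$ shows that $\Hom(F,F[i])$ is dual to $\Hom(F,F[g-i])$. Hence
$g$ is the sum of the least and the greatest $i$ with $\Hom(F,F[i])\neq0$.

If $g=1$, then $\alpha=0$ by Tsen's theorem. The Grothendieck group of the
category is $\ZZ\oplus\Pic(X)$. Its $p$-torsion is $X(k)[p]$, which vanishes
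exactly when $X$ is supersingular.

Now let $g\geq2$. On $K(X,\alpha)=K_0(D^b(X,\alpha))\otimes\QQ$ consider the
Euler form
\[
\chi(F,G)=\sum_i(-1)^i\dim_k\Hom(F,G[i]).
\]
Let $r(X,\alpha)$ be its rank, that is, the supremum of the ranks of the finite
matrices $(\chi(a_i,b_j))$. This depends only on the category. We show that $X$
is supersingular if and only if $r(X,\alpha)=2^{2g-1}$.

Choose an $\alpha$-twisted coherent sheaf $V$ of positive rank. The maps
\[
V\otimes-\colon K(X,0)\to K(X,\alpha),\qquad
V^\vee\otimes-\colon K(X,\alpha)\to K(X,0)
\]
compose, in either order, to multiplication by $[V\otimes V^\vee]$. This class
has nonzero rank, so it is a unit of the ring $K(X,0)\cong\CH^*(X)_\QQ$. Both
maps are therefore bijective. Since
$\chi(V\otimes F,G)=\chi(F,V^\vee\otimes G)$, we get $r(X,\alpha)=r(X,0)$.

For untwisted $F$ and $G$, Riemann--Roch reads
$\chi(F,G)=\int_X\ch(F^\vee)\ch(G)$. So $r(X,0)$ is the rank of the Poincar\'e
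pairing on the graded subalgebra $N\subseteq H^{\ev}(X)$ spanned over
$W(k)[1/p]$ by cycle classes. By Poincar\'e duality and \S\ref{ss:crys},
\[
r(X,0)=2^{2g-1}
\iff N=H^{\ev}(X)
\iff\text{divisor classes span }H^2(X).
\]

Suppose that divisor classes span $H^2(X)=\bigwedge^2H^1(X)$. Then all its
slopes are $1$. The slopes $\lambda_1,\dots,\lambda_{2g}$ of $H^1(X)$ thus
satisfy $\lambda_i+\lambda_j=1$ for all $i\neq j$. As $2g\geq3$, they all equal
$1/2$.

Conversely, a supersingular $X$ is isogenous to some $E^g$ and has the same
Picard number. The N\'eron--Severi group of $E^g$ is the group of Hermitian
$g\times g$ matrices over the quaternion order $\End(E)$
\cite[\S\S20--21]{Mum70}. Its rank is
\[
g+4\binom g2=\binom{2g}2=\dim H^2(X).
\]
Numerically independent divisors have linearly independent cohomology classes,
so divisor classes span $H^2(X)$.
\end{proof}

\subsection{}
Every derived isogeny that we construct is a chain of equivalences of the
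following kind.

\begin{proposition}\label{prop:split}
If $E$ is a one-dimensional abelian subvariety of an abelian variety $X$, then
$X\sim(X/E)\times E$.
\end{proposition}

\begin{proof}
Put $Y=X/E$ and $Z=Y\times E$. The map $X\to Y$ is smooth and surjective, so it
has sections $s_i$ over an \'etale cover $\{U_i\}$ of $Y$. The morphism
\[
t_i\colon X\times_YU_i\longrightarrow E,\qquad (x,u)\longmapsto x-s_i(u),
\]
identifies $X\times_YU_i$ with $U_i\times E$. Over $U_{ij}=U_i\times_YU_j$ we
have $t_i=d_{ij}+t_j$, where $d_{ij}=s_j-s_i$ is a cocycle with values in $E$.

By \eqref{eq:abel}, the line bundles $L_{ij}=\cP(d_{ij})$ on $U_{ij}\times E$
come with associative isomorphisms $L_{ij}\otimes L_{jl}\cong L_{il}$. These
data define a $\mathbb G_m$-gerbe on $Z$; let $\beta\in\Br(Z)$ be its class.
Its twisted sheaves are the families of sheaves $F_i$ on $U_i\times E$ with
isomorphisms $F_i\cong L_{ij}\otimes F_j$ satisfying the cocycle condition.
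Again by \eqref{eq:abel}, we have such isomorphisms
$\cP(t_i)\cong L_{ij}\otimes\cP(t_j)$. So the $\cP(t_i)$ form a line bundle
$\cQ$ on $X\times E=X\times_YZ$, twisted by the pullback of $\beta$. Define
\begin{align*}
\Phi&\colon D^b(X)\to D^b(Z,\beta),
&\Phi(F)&=\mathbf R\pr_{Z*}(\cQ\otimes\pr_X^*F),\\
\Psi&\colon D^b(Z,\beta)\to D^b(X),
&\Psi(G)&=\mathbf R\pr_{X*}(\cQ^{-1}\otimes\pr_Z^*G).
\end{align*}

By flat base change and the projection formula, $\Psi\Phi$ has a kernel on
$X\times_YX$, namely the direct image of
$\pr_{13}^*\cQ\otimes\pr_{23}^*\cQ^{-1}$ from $X\times_YX\times_YZ$. Over
$U_i$, use $t_i$ to write the points of $X\times_YX$ as
$(u,a,a')\in U_i\times E\times E$. There the kernel is the direct image of
\[
\cP(a)\otimes\cP(a')^{-1}\cong\cP(a-a').
\]
By \eqref{eq:point} and base change along the flat map
$(u,a,a')\mapsto a-a'$, this direct image is $\cO_\Delta[-1]$. Because $\cP$ is
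symmetric, the same computation applies to the kernel of $\Phi\Psi$ on
$Z\times_YZ$.

Thus each kernel is a line bundle on the diagonal, placed in degree one. The
line bundle is untwisted, since the two twists cancel on the diagonal. Each of
$\Psi\Phi$ and $\Phi\Psi$ is therefore a shift of the tensor product with a
line bundle. Both composites being equivalences, so is $\Phi$.
\end{proof}

\subsection{}
A surface with two elliptic fibrations can be split in two ways. This lets us
replace any two supersingular elliptic factors by any other two.

\begin{lemma}\label{lem:exchange}
Let $A,B,A',B'$ be supersingular elliptic curves, and let $T$ be an abelian
variety, possibly zero. Then
\[
A\times B\times T\sim A'\times B'\times T.
\]
\end{lemma}

\begin{proof}
The quadratic form $\deg\varphi-\deg\psi$ on $\Hom(A,A')\oplus\Hom(B,B')$ has
signature $(4,4)$. By Meyer's theorem it has a nontrivial integral zero. Since
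the degree is definite, this zero is a pair of isogenies
$\varphi\colon A\to A'$ and $\psi\colon B\to B'$ of the same degree. If the
degree is one, we are done. Otherwise, factor both into isogenies of prime
degree, taking the primes in the same order. The intermediate curves are
supersingular, so by transitivity we may assume that the degree is a prime
$\ell$.

The kernels of $\varphi$ and of the dual isogeny $\widehat\psi\colon B'\to B$
are then isomorphic to the same group scheme $G$. It is $\ZZ/\ell\ZZ$ if
$\ell\neq p$, and the Frobenius kernel $\alpha_p$ if $\ell=p$. Embed $G$
diagonally and put $S=(A\times B')/G$. As $G$ meets each factor trivially,
there are exact sequences
\[
0\to A\to S\to B'/G\cong B\to0,
\qquad
0\to B'\to S\to A/G\cong A'\to0.
\]
Proposition~\ref{prop:split}, applied to the curves $A$ and $B'$ in
$S\times T$, gives
\[
A\times B\times T\sim S\times T\sim A'\times B'\times T.\qedhere
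\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $X$ have dimension $g\geq1$. If a chain of twisted equivalences joins $X$
to a superspecial variety, then Proposition~\ref{prop:invariant}, applied at
each link, shows that $X$ is supersingular.

Conversely, let $X$ be supersingular. Fix a supersingular elliptic curve $E$.
By \S\ref{ss:ss} there is an isogeny $E^g\to X$. Let $X_i\subseteq X$ be the
image of the first $i$ factors. Then $E_i=X_i/X_{i-1}$ is a supersingular
elliptic curve in $X/X_{i-1}$, with quotient $X/X_i$. Applying
Proposition~\ref{prop:split} to the whole product at each step, we get
\[
X\sim E_1\times(X/X_1)\sim E_1\times E_2\times(X/X_2)\sim\dots
\sim E_1\times\dots\times E_g.
\]
This proves (i).

If $g\geq2$, use Lemma~\ref{lem:exchange} for $i=1,\dots,g-1$ in turn to
replace the factors in positions $i$ and $i+1$ by $E\times E$. The result is
$X\sim E^g$. Since $E$ was chosen independently of $X$, this proves (ii).\qed

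\end{document}
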